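\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\vk}{\bm{k}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vQ}{\bm{Q}}
\newcommand{\vn}{\bm{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Analytical four-fermion recombination rate\\ near a narrow resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two fermions and a weakly bound dimer can recombine into two dimers even at zero energy. The rate has been known only numerically, for equal masses and a small positive ratio of effective range to scattering length, $r_e/a$. Here the process is solved analytically for large negative $r_e/a$ and any mass ratio. The threshold amplitude is shown to have a convergent expansion in $\lambda=(1-2r_e/a)^{-1/2}$, and its first two terms are obtained in closed form. The dependence on $r_e$, linear near the unitary limit, turns into $(a^7|r_e|)^{1/2}$. In addition, the leading energy correction is found to be of the form $E\ln E$, and its coefficient is determined at any effective range, including zero. In a gas heated by dimer formation near a narrow resonance the four-fermion process dominates over three-fermion recombination for every mass ratio, opposite to the situation near the unitary limit.
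\end{abstract}

\section{Introduction}

Two-component fermions with a large positive $S$-wave scattering length $a$ form shallow dimers, whose low-energy collisions are insensitive to the details of the force \cite{BH,NE}. Much is known about elastic fermion-dimer \cite{STM,Petrov03} and dimer-dimer \cite{PSS,DIncao,Deltuva17} scattering, and about three-fermion recombination, which the Pauli principle switches off at zero energy \cite{Petrov03,Esry}. The simplest collision that still produces dimers in this limit is that of two different fermions with a dimer. Deltuva \cite{Deltuva21} solved the corresponding four-particle equations numerically for fermions of equal mass $m$ and $0.01\lesssim r_e/a\lesssim0.24$. He represented the threshold rate by the fit
\begin{equation}\label{eq:fit}
K_4^0\approx\left[10.20-18.27\,\frac{r_e}{a}+3.47\left(\frac{r_e}{a}\right)^2\right]\frac{\hbar a^4}{m}.
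\end{equation}
He also found a weak energy dependence, and argued that in a gas seeded with a few dimers three-fermion recombination takes over once the released energy has been shared. To my knowledge this is still the only determination of $K_4^0$.

Equation (\ref{eq:fit}) does not cover narrow Feshbach resonances, where $r_e$ is negative and may greatly exceed $a$ in magnitude, nor mixtures of unequal masses such as ${}^{40}$K--${}^6$Li. Near such resonances $(a/|r_e|)^{1/2}$ is a small parameter. Petrov \cite{Petrov04} used this for three bosons. Levinsen and Petrov \cite{LP} treated elastic fermion-dimer and dimer-dimer collisions and the relaxation into deep states. The present work carries the approach to a four-fermion reaction with a three-cluster channel. It gives $K_4^0$ in closed form through next-to-leading order for all masses, and proves that the expansion converges. The energy dependence at threshold is obtained without this expansion, by the rescattering method of Gribov, Anisovich and Ansel'm \cite{Gribov,AA}, and so applies also to the system of Ref.~\cite{Deltuva21}. As in that work, deeply bound dimers are assumed to be absent.

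An exact expression for the amplitude and the convergence proof are given in Sec.~\ref{sec:th}. The rates and their consequences follow in Sec.~\ref{sec:res}, and Sec.~\ref{sec:sum} collects the conclusions.

\section{Theory}\label{sec:th}

Let the two fermion species have masses $m_1$ and $m_2$, and put $M=m_1+m_2$, $x_i=m_i/M$, $y=x_1x_2$ and $\mu=yM$. If $a$ and $|r_e|$ are both large compared with the range of the forces, the resonance is described by the two-channel Hamiltonian \cite{LP}
\begin{equation}\label{eq:H}
H=\sum_i\int_{\vk}\frac{k^2}{2m_i}c^\dagger_{i\vk}c_{i\vk}
+\int_{\vp}\Big(\omega_0+\frac{p^2}{2M}\Big)B^\dagger_{\vp}B_{\vp}
+g\int_{\vk_1\vk_2}\big(B^\dagger_{\vk_1+\vk_2}c_{2\vk_2}c_{1\vk_1}+{\rm h.c.}\big).
\end{equation}
Here $B^\dagger$ creates a closed-channel molecule and $\int_{\vk}=\int d^3k/(2\pi)^3$; I also write $\bar\delta=(2\pi)^3\delta$. The cutoff is removed at fixed $a$ and $r_e=-2\pi/(\mu g)^2$. The dimer binding energy is $b_d=\hbar^2\kappa^2/2\mu$, with $1/a=\kappa-r_e\kappa^2/2$. The expansion parameter will be the open-channel probability of the dimer,
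\begin{equation}\label{eq:lam}
\lambda=\frac1{1-\kappa r_e}=\Big(1-\frac{2r_e}{a}\Big)^{-1/2},
\qquad \kappa a=\frac{2\lambda}{1+\lambda}.
\end{equation}
The zero-range (unitary) limit is $\lambda=1$. Except in final results the units are $\hbar=2\mu=\kappa=1$, so that $b_d=1$.

With $\gamma=(1-\lambda)g^2=8\pi\lambda$ the two-particle transition matrix is
\begin{equation}\label{eq:t}
t(z)=\frac{4\pi}{1/a-r_ez/2-\sqrt{-z}}
=\frac{\gamma}{(z+1)(1-\lambda w)},\qquad w=\frac{\sqrt{-z}-1}{\sqrt{-z}+1},
\end{equation}
and $|w|\le1$ on the physical sheet. Its spectral form is $t(z)=\int de\,\varrho(e)/(z-e)$, with
\begin{equation}\label{eq:rho}
\varrho(e)=\gamma\,\delta(e+1)+\Theta(e)\frac{\sqrt e}{4\pi^2}\,t(e+i0)\,t(e-i0).
\end{equation}
A two-body eigenstate of total momentum $\vp$ is created by
$A^\dagger_{\vp}=\chi B^\dagger_{\vp}+\int_{\vk}\psi(k)\,c^\dagger_{1,x_1\vp+\vk}c^\dagger_{2,x_2\vp-\vk}$.
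Writing $h(\vk)=1/(1+k^2)$, the dimer and the zero-energy scattering state have, respectively,
\begin{equation}\label{eq:states}
\chi_d=\sqrt{1-\lambda},\quad\psi_d=-\sqrt\gamma\,h;
\qquad
\chi_0=\frac{4\pi a}{g},\quad\psi_0=\bar\delta(\vk)-\frac{4\pi a}{k^2}.
\end{equation}

The channel states are taken as products of such operators, as in the theory of composite bosons \cite{CBD}, and are thus fully antisymmetric. A product fails to be an eigenstate only because the term $B^\dagger c_2c_1$ can take one fermion from each factor. For two pairs with energies $\varepsilon$ and $\varepsilon'$ this gives
\begin{equation}\label{eq:id}
\begin{split}
(H-\varepsilon-\varepsilon')A^\dagger_{\vp}A'^\dagger_{-\vp}|0\rangle
=-g\int_{\vk_1\vk_2}\big[&\psi(\vk_1-x_1\vp)\,\psi'(\vk_2+x_2\vp)\\
&+\psi'(\vk_1+x_1\vp)\,\psi(\vk_2-x_2\vp)\big]\,|\vk_1\vk_2\rangle ,
\end{split}
\end{equation}
where $|\vk_1\vk_2\rangle=B^\dagger_{-\vk_1-\vk_2}c^\dagger_{1\vk_1}c^\dagger_{2\vk_2}|0\rangle$. The right-hand side lies entirely in the sector with one molecule. In this sector I use also $\vQ=\vk_1+\vk_2$, $\vk=x_2\vk_1-x_1\vk_2$ and $\zeta=2yQ^2$. The three-cluster kinetic energy is
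\begin{equation}\label{eq:H3}
H_3=x_2k_1^2+x_1k_2^2+yQ^2=k^2+\zeta .
\end{equation}

At threshold the total energy is $E=-1$. The initial state $\Phi_i$ is the product of the two states (\ref{eq:states}) at rest. The final state $\Phi_f$ contains two dimers with momenta $\pm p\vn$, where $\vn$ is a unit vector and $p=(2y)^{-1/2}$. Define $u_i=x_ip$, that is,
\begin{equation}
u_1=\sqrt{m_1/2m_2},\qquad u_2=\sqrt{m_2/2m_1},\qquad u_1u_2=\tfrac12 .
\end{equation}
Equation (\ref{eq:id}) yields $(H-E)\Phi_f=-g\gamma S$ and $(H-E)\Phi_i=g\sqrt\gamma J$, with
\begin{equation}\label{eq:SJ}
S=\sum_\pm h(\vk_1\mp u_1\vn)\,h(\vk_2\pm u_2\vn),\qquad
J=\psi_0(\vk_1)h(\vk_2)+h(\vk_1)\psi_0(\vk_2).
\end{equation}
The scattering state is $\Psi=\Phi_i+G(H-E)\Phi_i$, where $G=(E+i0-H)^{-1}$. The one-molecule component of $\Phi_i$ is $\sqrt{1-\lambda}\,\bar\delta(\vQ)[\psi_0(\vk)-4\pi a\,h(\vk)]$. The transition amplitude $\langle(H-E)\Phi_f|\Psi\rangle$ therefore equals $-\gamma^{3/2}\cA$, where
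\begin{equation}\label{eq:A}
\cA=\cA_B+\langle S|\cT|J\rangle,\qquad
\cA_B=S(0,0)-4\pi a\int_{\vk}S(\vk,-\vk)\Big[\frac1{k^2}+h(\vk)\Big],
\end{equation}
and $\cT$ is $g^2$ times the one-molecule block of $G$. No approximation has been made.

The rate is normalized as in Ref.~\cite{Deltuva21}: for densities $\rho_1$, $\rho_2$ and $\rho_d$ there are $K_4\rho_1\rho_2\rho_d$ events per unit volume and time. Including the factor $\frac12$ for identical final dimers,
\begin{equation}\label{eq:K}
K_4^0=\frac12\int_{\vp}2\pi\,\delta(2yp^2-1)\,\gamma^3|\cA|^2=\frac{p\,\gamma^3}{8\pi y}\,|\cA|^2 .
\end{equation}

An equation for $\cT$ follows by eliminating the sectors with two molecules and with none. In the latter the molecule dissociates, and a molecule is then formed from the same pair, from the other pair, or from one fermion of each. The last possibility carries a minus sign and contributes $g^2V$, with $V=V_1+V_2$,
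\begin{equation}\label{eq:V}
(V_1f)(\vk_1,\vk_2)=\int_{\vq}\frac{f(\vq,\vk_2)}{H_0-E},\qquad
H_0=x_2(k_1^2+q^2)+x_1\big[k_2^2+(\vk_1+\vk_2+\vq)^2\big],
\end{equation}
and $V_2$ obtained by interchanging the species. Thus
\begin{equation}\label{eq:T}
\cT=\cT_0+\cT_0V\cT ,
\end{equation}
where $\cT_0$ describes two independent pairs with Bose symmetry.

The internal resolvent of one pair at energy $\omega$ has the molecule-molecule element $t/g^2$, the mixed element $t/[g(\omega-k^2)]$, and the open-channel element $\bar\delta(\vk-\vk')/(\omega-k^2)+t/[(\omega-k^2)(\omega-k'^2)]$. The resolvent of two independent pairs is the energy convolution of two of these, taken at $z=E-\zeta$. The convolution of $t$ with a function $F$ is $\int de\,\varrho(e)F(z-e)$. Hence
\begin{subequations}\label{eq:T0}
\begin{align}
(\cT_0j)(\vQ,\vk)&=t(z-k^2)\,j(\vQ,\vk)+\int_{\vk'}\big[R_d\,j(\vQ,\vk')+R_x\,j(-\vQ,\vk')\big],\\
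R_d&=\int de\,\frac{\varrho(e)\,t(z-e)}{(z-e-k^2)(z-e-k'^2)},\\
R_x&=\int de\,\frac{\varrho(e)\,t(z-e)}{z-k^2-k'^2}\Big[\frac1{z-e-k^2}+\frac1{z-e-k'^2}\Big].
\end{align}
\end{subequations}
The last line is the convolution of the two mixed elements after a partial-fraction decomposition.

As a check of signs and normalization, the first two fermion-dimer terms, $\gamma(V_i+V_itV_i)$ at zero momenta, give the scattering length $a_{id}=a(\mu_i/\mu)[1+(1-\mu_i/\mu)\lambda+O(\lambda^2)]$. Here $\mu_i=\mu/(1-x_i^2)$ is the fermion-dimer reduced mass. This agrees with Eq.~(17) of Ref.~\cite{LP}.

I now show that the iteration of Eq.~(\ref{eq:T}) converges for small $\lambda$. This is not automatic, because the kernel contains both the two-dimer pole and the three-cluster threshold singularity. The pole is avoided by a contour rotation \cite{HS}. Set $E=-1+i\epsilon$ and multiply all integration momenta in $\langle S|\cT_0(V\cT_0)^n|J\rangle$ by a common factor $\sigma$. For $\sigma>0$ this is a change of variables. The $\delta$ functions in $J$ are unaffected, since they sit at zero momentum. A factor $h(\sigma\vk-u_i\vn)$ is singular only at $\sigma k=u_i\cos\vartheta\pm i(1+u_i^2\sin^2\vartheta)^{1/2}$, where $\vartheta$ is the angle between $\vk$ and $\vn$. This requires $|\tan\arg\sigma|\ge1/u_i$.

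Fix therefore $0<\alpha<\pi/4$ with $\tan\alpha<1/\max(u_1,u_2)$. In the sector $-\alpha\le\arg\sigma\le0$ no singularity is met, and for $\epsilon>0$ the estimates below hold locally uniformly in $\sigma$. Each term is then analytic inside the sector, continuous up to its edges, and constant on the real axis. It consequently equals its value at $\sigma=e^{-i\alpha}$. There the estimates are uniform in $\epsilon$, and $\epsilon\to0$ may be taken under the integrals.

In what follows $\sigma=e^{-i\alpha}$, the symbols $\zeta$, $H_3$ and $H_0$ keep their real unrotated values, and $\lambda$ may be complex with $|\lambda|\le\frac12$. The letter $C$ denotes constants that depend only on the mass ratio. For $X,Y\ge0$ one has
\begin{equation}\label{eq:den}
|X+\sigma^2Y-i\epsilon|\ge(X+Y)\cos2\alpha,\qquad
|1-\sigma^2\zeta+i\epsilon|\ge(1+\zeta)/C .
\end{equation}
Equation (\ref{eq:t}) then gives $|t(z-k^2)|\le C|\lambda|/H_3$, and together with Eq.~(\ref{eq:rho}),
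\begin{equation}
\int de\,|\varrho(e)\,t(z-e)|
\le C|\lambda|^2\Big[\frac1{1+\zeta}+\int_0^\infty\frac{\sqrt e\,de}{(1+e)^2(e+\zeta)}\Big]
\le\frac{C|\lambda|^2}{1+\zeta},
\end{equation}
because the last integral equals $\pi/[2(1+\sqrt\zeta)^2]$. Since $e\ge-1$, the moduli of $z-e-k^2$, $z-e-k'^2$ and $z-k^2-k'^2$ are at least $\cos2\alpha$ times $H_3$, $H_3'=k'^2+\zeta$ and $\max(H_3,H_3')$, respectively. It follows that
\begin{equation}\label{eq:Rb}
|R_d|+|R_x|\le\frac{C|\lambda|^2}{(1+\zeta)H_3H_3'} .
\end{equation}

These bounds are combined with the help of two norms, both of which admit $\delta$ functions,
\begin{equation}
\|j\|=\int_{\vk_1\vk_2}\frac{|j|}{(1+\zeta)H_3},\qquad
\|f\|'=\int_{\vk_1\vk_2}\frac{|f|}{1+H_3}.
\end{equation}
I use also the elementary bound
\begin{equation}\label{eq:rearr}
\int_{\vk_1}\frac1{k_1^2\,[1+2y(\vk_1+\vk_2)^2]}\le\int_{\vk_1}\frac1{k_1^2\,(1+2yk_1^2)}<\infty ,
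\end{equation}
which holds because two radially decreasing functions overlap most when their centers coincide. Four estimates result.

(i) $\|\cT_0j\|'\le C|\lambda|\,\|j\|$. For the term containing $t$ this follows from $\zeta\le H_3$. The terms containing $R_d$ and $R_x$ contribute at most $C|\lambda|^2\|j\|$, by Eq.~(\ref{eq:Rb}) and $\int_{\vk}[H_3(1+H_3)]^{-1}\le1/4\pi$.

(ii) $\|Vf\|\le C\|f\|'$. Since $H_0\ge H_3(\vq,\vk_2)$, the kernel of $V_1$ is bounded by $C/[1+H_3(\vq,\vk_2)]$. The remaining integral over $\vk_1$ is bounded uniformly in $\vk_2$, by $H_3\ge x_2k_1^2$ and Eq.~(\ref{eq:rearr}). The same argument applies to $V_2$.

(iii) $|\langle S|f\rangle|\le C\|f\|'$. The rotated factors of $S$ have no singularity and fall off as $k_i^{-2}$, so $|S|\le C/[(1+k_1^2)(1+k_2^2)]\le C/(1+H_3)$.

(iv) $\|J\|\le C$. The $\delta$-function terms contribute at most $C\int_{\vk}h/k^2$. The term $4\pi a\,h(\vk_2)/k_1^2$ and its partner contribute at most $C|a|\le C|\lambda|$, by $H_3\ge x_1k_2^2$ and Eq.~(\ref{eq:rearr}).

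Taken together they give
\begin{equation}\label{eq:conv}
\big|\langle S|\cT_0(V\cT_0)^n|J\rangle\big|\le(C|\lambda|)^{n+1},\qquad n=0,1,2,\dots
\end{equation}
Every term is analytic in $\lambda$. Thus, \emph{for each mass ratio there is a $\lambda_0>0$ such that $\cA$ is given by a convergent power series for $|\lambda|<\lambda_0$.} The same estimates show that, with an error $O(\lambda^2)$ in $\langle S|\cT|J\rangle$, one may replace $\cT$ by $-\gamma/H_3$ and $J$ by its $\delta$-function terms.

\section{Results}\label{sec:res}

Only one integral is needed. The Fourier transform of a product of two Yukawa functions gives $4\pi\int_{\vk}h(\vk-u\vn)/(k^2+\nu^2)=u^{-1}\arctan[u/(1+\nu)]$. The difference of the cases $\nu=0$ and $\nu=1$ is
\begin{equation}\label{eq:theta}
4\pi\int_{\vk}\frac{h(\vk-u\vn)}{k^2(1+k^2)}=\frac{\theta(u)}{u},\qquad
\theta(u)=\arctan\frac{u}{2+u^2}.
\end{equation}

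Consider first $\cA_B$. One has $S(0,0)=8y/(2+y)\equiv S_0$. The two terms of $S(\vk,-\vk)$ contribute equally, so it may be replaced by $2h_1h_2$, where $h_i=h(\vk-u_i\vn)$. Because $u_1u_2=\frac12$,
\begin{equation}
h_1h_2=\frac{u_1h_1-u_2h_2}{(u_1-u_2)(k^2+\frac12)},\qquad\text{while}\qquad
\frac1{k^2}+h(\vk)=\frac{2(k^2+\frac12)}{k^2(1+k^2)} .
\end{equation}
The factor $k^2+\frac12$ cancels, and Eq.~(\ref{eq:theta}) gives, for every $\lambda$,
\begin{equation}\label{eq:AB}
\cA_B=S_0\Big(1-\frac{2\lambda}{1+\lambda}\,\xi_0\Big),\qquad
\xi_0=\frac{2+y}{2y}\,\frac{\theta(u_1)-\theta(u_2)}{u_1-u_2}.
\end{equation}

In the $\delta$-function terms of $J$ one fermion stays at rest. The other, of species $i$, has momentum $\vk$, and $H_3=(1-x_i^2)k^2$. Equation (\ref{eq:theta}) applies directly and yields
\begin{equation}\label{eq:xi}
\langle S|\cT|J\rangle=-2\lambda S_0(\xi_1+\xi_2)+O(\lambda^2),\qquad
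\xi_i=\frac{(1+u_i^2)\,\theta(u_i)}{(1-x_i^2)\,u_i}.
\end{equation}
Inserting Eqs.~(\ref{eq:AB}) and (\ref{eq:xi}) into Eq.~(\ref{eq:K}) and restoring the units leads to the main result,
\begin{equation}\label{eq:main}
K_4^0=\frac{1024\sqrt2\,\pi^2\sqrt y}{(2+y)^2}\,\frac{\hbar\lambda^3}{\mu\kappa^4}
\Big[1-4(\xi_0+\xi_1+\xi_2)\lambda+O(\lambda^2)\Big].
\end{equation}
It holds for any mass ratio and contains no fitted parameter, and the bracket is the beginning of a convergent series. For ${}^{40}$K--${}^6$Li, with $m_1/m_2=6.64$, it reads $K_4^0\approx1079\,(1-19.7\lambda)\,\hbar\lambda^3/\mu\kappa^4$.

For equal masses $u_i=1/\sqrt2$, and the difference quotient in $\xi_0$ becomes $\theta'(1/\sqrt2)=2/9$. Then $\xi_0=1$ and $\xi_1=\xi_2=2\sqrt2\arctan(\sqrt2/5)$, so the bracket is $1-10.237\lambda+O(\lambda^2)$. Eliminating $\kappa$ by Eq.~(\ref{eq:lam}) gives the counterpart of Eq.~(\ref{eq:fit}),
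\begin{equation}\label{eq:equal}
K_4^0=\frac{1024\sqrt2\,\pi^2}{81}
\left[\sqrt{1-\frac{2r_e}{a}}-16\sqrt2\arctan\frac{\sqrt2}{5}+O\Big(\sqrt{a/|r_e|}\Big)\right]\frac{\hbar a^4}{m}.
\end{equation}
The prefactor is $176.45$ and the subtracted constant is $6.237$. Neither the linear nor the quadratic form of Eq.~(\ref{eq:fit}) can therefore be continued to large $|r_e|/a$. The rate approaches instead $(2048\pi^2/81)\,\hbar\,(a^7|r_e|)^{1/2}/m$, the scaling known for three identical bosons \cite{Petrov04}.

Equation (\ref{eq:AB}) also says something about the unitary limit. For equal masses $\cA_B=\frac89(1-\lambda)/(1+\lambda)$, which vanishes exactly at $\lambda=1$. The whole zero-range rate thus comes from the rescattering term in Eq.~(\ref{eq:A}). This cancellation resembles the one observed numerically, in a different decomposition of the amplitude, in Ref.~\cite{Deltuva21}.

The two-term formula is quantitative only for small $\lambda$, as the correction in Eq.~(\ref{eq:main}) is 10\% already at $\lambda=0.01$ for equal masses. For estimates at intermediate $r_e<0$ one may join it to the value and slope of Eq.~(\ref{eq:fit}) at $r_e=0$,
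\begin{equation}\label{eq:interp}
K_4^0\approx\frac{2823\,\lambda^3}{1+10.24\lambda+34.3\lambda^2+231.2\lambda^3}\,\frac{\hbar}{m\kappa^4}.
\end{equation}
This is only an interpolation, and no error bound is claimed for it.

I turn to the dependence on the three-cluster kinetic energy $E_3$. At lowest order in $\lambda$ the initial state is a plane wave. By Eq.~(\ref{eq:id}), $\cA$ is then $S(\vk_1,\vk_2)$ at the incoming momenta, with $u_i=x_ip$ and $2yp^2=1+E_3$. Hence
\begin{equation}\label{eq:KE}
K_4(E_3)\simeq\frac{p\,\gamma^3}{8\pi y}\,\big\langle S(\vk_1,\vk_2)^2\big\rangle_{H_3=E_3},
\end{equation}
where the average is over the three-cluster phase space and includes all partial waves. This expression is analytic at $E_3=0$, but the exact rate is not. Its leading singularity follows from the low-energy rescattering expansion \cite{Gribov,AA}, which does not require small $\lambda$ and is independent of the proof in Sec.~\ref{sec:th}. It assumes only that $K_4^0\ne0$ and that no two- or three-cluster resonance lies exactly at threshold.

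For $E_3\to0$ the dimer is a point particle, and the transition to two dimers acts as a local vertex. This vertex has no term linear in the incoming momenta, since such a term would be odd in $\vp$ and is forbidden by the identity of the dimers. Label the three cluster pairs by $\beta$, with reduced masses $\mu_\beta$ and scattering lengths $a_\beta$, and put $\ell_\beta=a_\beta\sqrt{2\mu_\beta}/\hbar$. The pair and spectator Jacobi momenta are scaled so that $k_\beta^2+q_\beta^2=E_3$. Two such sets are related, up to signs, by $\vq_{\beta'}=c\,\vq_\beta+s\,\vk_\beta$. Here $c=\sqrt{\mu_\beta\mu_{\beta'}}/m_*$, $s=\sqrt{1-c^2}$, and $m_*$ is the mass of the cluster common to both pairs.

Relative to its threshold value the amplitude is
\begin{equation}
1-i\sum_\beta\ell_\beta k_\beta+\sum_{\beta\ne\beta'}W_{\beta\beta'}+O(E_3).
\end{equation}
The remainder contains the quadratic terms of the vertex, repeated scattering within one pair, and all higher orders. The single-scattering term is imaginary and so changes the rate only at order $E_3$. Successive scattering in two different pairs gives
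\begin{equation}\label{eq:W}
W_{\beta\beta'}=4\pi\ell_\beta\ell_{\beta'}\int_{\vk}
\frac{\sqrt{(c\,\vq_\beta+s\,\vk)^2-E_3-i0}}{k_\beta^2-k^2+i0}.
\end{equation}
The integral is cut off at $k^2\sim b_d$, and its energy-independent part is absorbed in the vertex. A different cutoff changes only the $O(E_3)$ remainder. For $k^2\gg E_3$ the angular average of the square root is $sk+(c^2q_\beta^2/3-E_3/2)/(sk)+\dots$, and therefore
\begin{equation}
W_{\beta\beta'}=-\frac{\ell_\beta\ell_{\beta'}}{\pi s}
\Big(s^2k_\beta^2+\frac{c^2q_\beta^2}{3}-\frac{E_3}{2}\Big)\ln\frac{b_d}{E_3}+O(E_3).
\end{equation}
The phase-space averages of $k_\beta^2$ and $q_\beta^2$ are both $E_3/2$, so the parenthesis averages to $-c^2E_3/3$. Squaring the amplitude gives
\begin{equation}\label{eq:log}
\frac{K_4(E_3)}{K_4^0}=1+\frac4{3\pi}\Big(\sum_{\beta<\beta'}\ell_\beta\ell_{\beta'}\frac{c^2}{s}\Big)E_3\ln\frac{b_d}{E_3}+O(E_3).
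\end{equation}
Two pairs sharing an infinitely heavy cluster have $c=0$ and do not contribute, as expected for independent scatterings.

For equal masses $c^2=\frac13$ between the fermion-fermion pair and either fermion-dimer pair, and $c^2=\frac19$ between the two fermion-dimer pairs. With the fermion-dimer scattering length $a_{fd}$,
\begin{equation}\label{eq:logeq}
\frac{K_4(E_3)}{K_4^0}=1+\frac{4\sqrt2}{27\pi}\,a_{fd}\,(6a+a_{fd})\,\frac{mE_3}{\hbar^2}\ln\frac{b_d}{E_3}+O(E_3).
\end{equation}
In the unitary limit $a_{fd}\approx1.18a$ \cite{STM,Petrov03}, and the correction is approximately $0.56\,(E_3/b_d)\ln(b_d/E_3)$. The weakly varying rate of Ref.~\cite{Deltuva21} thus leaves the threshold with a logarithmically divergent positive slope, whose coefficient is fixed by two- and three-body data alone.

Finally, the four-fermion rate at small $\lambda$ is compared with that of three-fermion recombination. Let $K_3^{(i)}\rho_i^2\rho_j$, with $j\ne i$, count the events involving two fermions of species $i$, with momenta $\vk$ and $\vk'$. At lowest order one of them scatters from the third fermion and leaves with momentum $\vp_3$, where $p_3^2=1/(1-x_i^2)$ at threshold. The other one binds the third fermion. As $t(0)\simeq\gamma$, the antisymmetrized amplitude is, up to a sign,
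\begin{equation}
\cA_3=\gamma^{3/2}\big[h(\vk'+x_i\vp_3)-h(\vk+x_i\vp_3)\big]
\simeq2\gamma^{3/2}x_i(1-x_i^2)^2\,\vp_3\cdot(\vk-\vk').
\end{equation}
The golden rule, with a factor $\frac12$ for the identical incoming fermions, gives $K_3^{(i)}=\langle|\cA_3|^2\rangle/[4\pi(1-x_i^2)^{3/2}]$. Using $\langle(\vk-\vk')^2\rangle=E_3/x_j$ one finds, at lowest order in $\lambda$ and $E_3$,
\begin{equation}
K_3^{(i)}=\frac{\gamma^3\sqrt y}{3\pi}\,[x_i(1+x_i)]^{3/2}E_3,\qquad\text{whereas}\qquad
K_4^0=\frac{4\sqrt2\,\gamma^3\sqrt y}{\pi(2+y)^2}.
\end{equation}

Following the estimate in Ref.~\cite{Deltuva21}, consider a thermalized nondegenerate gas with $\rho_1=\rho_2=\rho\gg\rho_d$, whose kinetic energy stems from dimer formation. Then $3\rho k_BT=b_d\rho_d$ and $\langle E_3\rangle=3k_BT=b_d\rho_d/\rho$. The ratio of three-fermion to four-fermion events is independent of the densities, and for $\lambda\to0$ it tends to
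\begin{equation}\label{eq:ratio}
\frac{(2+y)^2}{12\sqrt2}\sum_i[x_i(1+x_i)]^{3/2}\le\frac{27}{32}.
\end{equation}
The inequality follows from $y\le\frac14$ and from the convexity of the sum in $x_1$, which bounds it by its end-point value $2\sqrt2$. For equal masses the ratio is $81\sqrt6/512\approx0.39$. Near the unitary limit it exceeds unity \cite{Deltuva21}, and the dimers only start the conversion of the gas. For sufficiently large $|r_e|/a$ the order is reversed at every mass ratio, and the four-fermion process remains the main source of dimers.

\section{Summary}\label{sec:sum}

The amplitude for the recombination of two fermions and a dimer into two dimers was reduced exactly to a closed-form term and one matrix element of the four-body resolvent. Its expansion in the open-channel probability $\lambda$ was shown to converge for small $\lambda$ and any masses. The first two orders give the threshold rate (\ref{eq:main}). This extends the known result to unequal masses and to large negative effective range, where the rate scales as $(a^7|r_e|)^{1/2}$. In that regime the four-fermion process also dominates the production of dimers in a gas heated by the recombination itself.

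The coefficient of the leading energy correction, of order $E_3\ln E_3$, was determined for any effective range. The radius of convergence $\lambda_0$ was not evaluated, and the zero-range constant $10.20$ remains a numerical result. Equations (\ref{eq:main}) and (\ref{eq:logeq}) provide parameter-free tests for four-body calculations with three-cluster channels, and such a calculation at intermediate $\lambda$ would establish the accuracy of the interpolation (\ref{eq:interp}).

\begin{thebibliography}{99}
\bibitem{BH} E. Braaten, H.-W. Hammer, Phys. Rep. 428 (2006) 259.
\bibitem{NE} P. Naidon, S. Endo, Rep. Prog. Phys. 80 (2017) 056001.
\bibitem{STM} G. V. Skorniakov, K. A. Ter-Martirosian, Sov. Phys. JETP 4 (1957) 648.
\bibitem{Petrov03} D. S. Petrov, Phys. Rev. A 67 (2003) 010703(R).
\bibitem{PSS} D. S. Petrov, C. Salomon, G. V. Shlyapnikov, Phys. Rev. Lett. 93 (2004) 090404.
\bibitem{DIncao} J. P. D'Incao, S. T. Rittenhouse, N. P. Mehta, C. H. Greene, Phys. Rev. A 79 (2009) 030501(R).
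\bibitem{Deltuva17} A. Deltuva, Phys. Rev. A 96 (2017) 022701.
\bibitem{Esry} B. D. Esry, C. H. Greene, H. Suno, Phys. Rev. A 65 (2001) 010705(R).
\bibitem{Deltuva21} A. Deltuva, Recombination in the universal four-fermion system, arXiv:2105.09033 (2021).
\bibitem{Petrov04} D. S. Petrov, Phys. Rev. Lett. 93 (2004) 143201.
\bibitem{LP} J. Levinsen, D. S. Petrov, Eur. Phys. J. D 65 (2011) 67; arXiv:1101.5979.
\bibitem{Gribov} V. N. Gribov, Nucl. Phys. 5 (1958) 653.
\bibitem{AA} V. V. Anisovich, A. A. Ansel'm, Sov. Phys. Usp. 9 (1966) 117.
\bibitem{CBD} M. Combescot, O. Betbeder-Matibet, F. Dubin, Phys. Rep. 463 (2008) 215.
\bibitem{HS} J. H. Hetherington, L. H. Schick, Phys. Rev. 137 (1965) B935.
\end{thebibliography}

\end{document}
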